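\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\vep{\varepsilon}
\def\SO{\mathrm{SO}}
\def\BO{\mathrm{BO}}
\def\Sq{\mathrm{Sq}}
\def\St{\mathrm{V}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Existence of fold maps into $3$-manifolds and into $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which homotopy classes of maps of a closed manifold into a $3$-manifold contain a fold map, with no assumption of orientability or tameness. In particular, every closed connected non-orientable $4$-manifold, and every closed manifold of even dimension at least six, admits a fold map into $\R^3$. We also show that every closed manifold of odd dimension at least seven admits a fold map into $\R^4$, and we find all pairs $(n,p)$ such that every closed $n$-manifold admits a fold map into $\R^p$.
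\end{abstract}

\maketitle

\section{Introduction}

Which closed $n$-manifolds admit a fold map into $\R^p$, $p\le n$? A \emph{fold map} is a smooth map which takes the form
\[
(x_1,\dots,x_n)\mapsto(x_1,\dots,x_{p-1},\pm x_p^2\pm\dots\pm x_n^2)
\]
near each of its singular points. For $p=1$ it is a Morse function, and always exists. For $p=2$, Thom and Levine \cite{Th,Le} showed that a closed connected manifold admits one exactly when its Euler characteristic is even. For larger $p$, the $h$-principles of Eliashberg \cite{El1,El2} and Ando \cite{An} reduce the question to homotopy theory. A fold map is \emph{tame} if the cokernel of its differential is a trivial line bundle over the singular set. The existence of tame fold maps is a problem about vector fields on the stabilized tangent bundle. All fold maps are tame when $n-p$ is even, but not when $n-p$ is odd.

The case $p=3$ has been studied in several papers. Saeki \cite{Sae2} and Sadykov \cite{Sad} settled it for orientable $4$-manifolds. Sadykov, Saeki and Sakuma \cite[Theorem~5.1]{SSS} proved that a closed connected non-orientable $4$-manifold has a \emph{tame} fold map into $\R^3$ if and only if its twisted Whitney class $W_3$ and its class $w_4$ vanish. They also constructed fold maps into $\R^3$ on $6$-manifolds which are orientable or have $W_5=0$. In \cite[\S5]{SSS} they report two further results. By Sakuma, the only obstruction for odd $n\ge5$ is $w_{n-1}$, and by Sadykov there is none for orientable manifolds of even dimension $n\ge8$. An example of Saeki \cite{Sae1} shows that tameness is a real restriction on non-orientable $4$-manifolds. Later work of Kalm\'ar--Terpai \cite{KT} and Feh\'er--Matszangosz \cite{FM} gives necessary conditions for general $(n,p)$. To our knowledge, the problem for non-orientable manifolds of even dimension has remained open, even for $\R P^4$.

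In this paper we solve the problem for all $3$-dimensional targets and all homotopy classes. Let $g:M\to N$ be a continuous map of a closed connected $n$-manifold, $n\ge3$, into a $3$-manifold. We prove the following (Theorems~\ref{th:even}, \ref{th:four} and \ref{th:odd}).
\begin{itemize}
\item If $n\ge6$ is even, or if $n=4$ and $M$ is non-orientable, then $g$ is \emph{always} homotopic to a fold map.
\item If $n=4$ and $M$ is orientable, then $g$ is homotopic to a fold map if and only if $p_1(M)=x^2$ for some $x\in H^2(M;\Z_{g^*w_1(N)})$.
\item If $n$ is odd, then $g$ is homotopic to a fold map if and only if the class $w_{n-1}(TM-g^*TN)$ vanishes.
\end{itemize}
Thus both obstructions of \cite[Theorem~5.1]{SSS} disappear once non-tame folds are allowed. The last two statements extend the results quoted above to arbitrary, possibly non-orientable, targets.

The method also applies to $p=4$. We show that every closed manifold of odd dimension $n\ge7$ admits a fold map into $\R^4$ (Theorem~\ref{th:R4odd}), and we treat the dimensions $6$ and $8$ that were excluded in \cite[\S4]{SSS} (Theorem~\ref{th:68}). The unconditional existence results go no further: every closed $n$-manifold admits a fold map into $\R^p$ if and only if
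\[
p=1;\qquad p=2,\ n\text{ odd};\qquad p=3,\ n\ge6\text{ even};\qquad\text{or}\quad p=4,\ n\ge7\text{ odd}
\]
(Theorem~\ref{th:pairs}). For the target $\R^4$ we do not obtain a criterion in two cases, namely for $5$-manifolds and for non-orientable manifolds of dimension $4k\ge8$.

For odd $n-p$ the idea is to start with a generic bundle homomorphism and to look for a Hessian along its singular set. The first obstruction to finding one turns out to be a Wu relation of the singular set, so it vanishes when this set has dimension $2$ or $3$. In dimension $4$ we also use normal Euler numbers of the singular surface, following \cite{Sae2,Sad,OSS}.

In \S\ref{sec:h} we recall Ando's theorem and prove the lemmas on singular sets. Maps into $3$-manifolds are treated in \S\ref{sec:even} for even $n$ and in \S\ref{sec:odd} for odd $n$. Maps into $\R^4$ are the subject of \S\ref{sec:R4}, and \S\ref{sec:pairs} contains the list of pairs $(n,p)$. A bordism lemma needed in \S\ref{sec:odd} is proved in the Appendix.

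Manifolds are smooth, and $N$ has no boundary. Coefficients are $\Z_2$ unless indicated, and $\Z_u$ is the integral local system twisted by $u\in H^1$. Vector bundles carry metrics and are identified with their duals. The trivial line bundle is $\vep$, a \emph{$k$-frame} is a set of $k$ everywhere independent sections, and $\St_k(\R^r)$ is the Stiefel manifold of $k$-frames in $\R^r$. We often use the following consequence of the fact that $(w_1,w_2):\BO\to K(\Z_2,1)\times K(\Z_2,2)$ is $4$-connected:
\begin{itemize}
\item[$(*)$] over a complex of dimension $j\le3$, bundles of a given rank $>j$ are classified by $(w_1,w_2)$, and every pair of classes is realized in each rank $\ge j$.
\end{itemize}

\section{Ando's $h$-principle and generic homomorphisms}\label{sec:h}

In this section $M$ is a closed connected $n$-manifold, $g:M\to N$ is a map into a $p$-manifold with $n\ge p\ge2$, and $E=g^*TN$. We write $a=w_1(M)$ and $d=w_1(E)$, also for their restrictions.

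\begin{theorem}[{Ando \cite[Theorems 0.5, 0.1, Lemma 3.1]{An}}]\label{th:Ando}
\textup{(i)} If $g$ is covered by a continuous section of $J^2(M,N)\to M$ consisting of regular jets and fold jets, then $g$ is homotopic to a fold map.

\textup{(ii)} If there is an epimorphism $TM\oplus\vep\to E$, then $g$ is homotopic to a fold map. The converse holds when $n-p$ is even.
\end{theorem}

Call a homomorphism $A:V\to E$ of vector bundles \emph{generic} if its rank is everywhere at least $p-1$ and it is transverse to the stratum of rank $p-1$. Its \emph{singular set} $S$, where the rank is $p-1$, is a closed submanifold. Over $S$ we have the kernel bundle $K$ and the cokernel line bundle $L$, which we identify with the orthogonal complement of the image. Put $l=w_1(L)$. The normal bundle of $S$ is $\nu\cong K\otimes L$. By a \emph{form} on $K$ we mean a fiberwise nondegenerate quadratic form with values in $L$.

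\begin{corollary}\label{cor:form}
The map $g$ is homotopic to a fold map if and only if there is a generic $A:TM\to E$ whose kernel bundle carries a form.
\end{corollary}

\begin{proof}
The differential of a fold map is generic, and its Hessian is a form. Conversely, extend a form to a section $B$ of $\Hom(S^2TM,E)$. By means of exponential maps, $(A,B)$ defines a section of $J^2(M,N)$ covering $g$. Its jets are regular off $S$ and are fold jets on $S$, so Theorem~\ref{th:Ando}(i) applies.
\end{proof}

From now on let $V=TM$, so that $\dim S=p-1$ and $K$ has rank $n-p+1$. The locus of rank at most $p-2$ has codimension $2(n-p+2)$. Hence generic homomorphisms exist when $n>2p-4$.

\begin{lemma}\label{lem:prescribe}
Let $n>2p-4$. Let $F\subset M$ be a closed $(p-1)$-dimensional submanifold with normal bundle $\nu_F$, and let $L_0\subset E|_F$ be a line bundle such that $TM|_F\cong(\nu_F\otimes L_0)\oplus L_0^\perp$. Then there is a generic $A$ such that $F$ is a union of components of $S$ and $L|_F=L_0$.
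\end{lemma}

\begin{proof}
Extend the splittings of $TM$ and $E$ over a tubular neighborhood of $F$. At the point $v\in\nu_F$ define $A(k,e)=(\langle v,k\rangle,e)\in L_0\oplus L_0^\perp$. This is generic, with singular set $F$. Extend it to $M$, and apply transversality away from $F$.
\end{proof}

\begin{lemma}\label{lem:tube}
Let $n>p$, let $A$ be generic, and let $c$ be an embedded arc which meets $S$ exactly at its end points and is not tangent to $S$ there. Then $A$ can be changed, in an arbitrarily small neighborhood of $c$, into a generic homomorphism whose singular set is obtained from $S$ by attaching a tube $S^{p-2}\times[-1,1]$ along $c$.
\end{lemma}

\begin{proof}
Prolong the arc slightly, and parametrize it so that the end points are $c(\pm1)$. On a tubular neighborhood $U$ choose a line bundle $L'\subset E$ which is complementary to the image of $A$ at both end points. The map $TM\to E/L'$ is onto along $c$, hence on $U$ after shrinking. Let $K'$ be its kernel. Then $A|_{K'}$ is a section $\sigma$ of the bundle $\Hom(K',L')$ of rank $k=n-p+1$. We shall alter $\sigma$ and keep $A$ fixed on a complement of $K'$. The singular set is then the zero set of $\sigma$, and genericity means that $\sigma$ is transverse to zero.

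We have $\sigma(c(t))=(1-t^2)e(t)$ with $e$ nowhere zero. Trivialize the bundle so that $e$ is the first basis vector, and write $\sigma=(\sigma_1,\sigma'):U\to\R\times\R^{k-1}$. The map $\sigma'$ vanishes on $c$, and its derivative normal to $c$ is onto at $t=\pm1$. The space of epimorphisms $\R^{n-1}\to\R^{k-1}$ is connected. So we can make this derivative onto for all $|t|\le1$ by changing $\sigma'$ inside $\{\sigma_1>0\}$, keeping $\sigma'=0$ on $c$. This does not affect the zero set of $\sigma$.

Near the arc, $Z=\{\sigma'=0\}$ is now a $p$-manifold, and $0$ is a regular value of $\sigma_1|_Z$. The arc is properly embedded in the region $Z\cap\{\sigma_1\ge0\}$, which is bounded by $S$. Decrease $\sigma_1$ near the arc so that a tubular neighborhood of the arc is deleted from this region and $0$ remains a regular value on $Z$. The new zero set is as required.
\end{proof}

For the rest of the section suppose that $n-p+1=2m$ is even and positive. For any bundle $K$ of rank $2m$ and any line bundle $L$ we have $w_1(K\otimes L)=w_1(K)$ and
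\begin{equation}\label{eq:o}
o(K,L):=w_2(K\otimes L)-w_2(K)=l\,(w_1(K)+ml).
\end{equation}
A form gives an isomorphism $K\cong K\otimes L$, so it forces $o(K,L)=0$.

If $E$ is trivial and $i:S\to M$ is the inclusion, then $w_1(K)=a+l$ and
\begin{equation}\label{eq:push}
i_!\,o(K,L)=w_1(M)w_{2m+1}(M)+(m+1)w_{2m+2}(M).
\end{equation}
Indeed, let $\lambda$ be the tautological line bundle. The map $s\mapsto(s,L_s)$ identifies $S$ with the transverse zero set in $M\times\R P^{p-1}$ of the section of $\Hom(\lambda,TM)$ given by the adjoint of $A$. Therefore $i_!(l^j)=w_{2m+j}(M)$.

\begin{lemma}\label{lem:wu}
Suppose that $p=3$, or that $p=4$ and $E$ is trivial. Then $o(K,L)=0$ in $H^2(S)$ for every generic $A$. In the second case $l=w_1(S)$.
\end{lemma}

\begin{proof}
From $TS\oplus(K\otimes L)\cong TM|_S\cong K\oplus L^\perp$ we get the stable equality
\[
TS+L-E=K-K\otimes L .
\]
Put $s=w_1(S)$. Comparing $w_1$ gives $d=s+l$. Every manifold of dimension at most $3$ has $w_2=w_1^2$, so $w_2(S)=s^2$ and $w_2(E)=d^2$. Comparing $w_2$ gives
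\[
o(K,L)=(s^2+sl)+(s+l)^2=sl+l^2 .
\]
On a closed surface this vanishes by the Wu formula. If $E$ is trivial, it vanishes because $s=l$.
\end{proof}

The next lemma converts this vanishing into a form. It uses the forms of signature $(m,m)$ whose positive and negative parts are interchanged by the monodromy; compare the structure group described in \cite[\S2]{KT}.

\begin{lemma}\label{lem:forms}
Let $S$ be a closed connected manifold, $L$ a line bundle, and $K$ a bundle of rank $2m\ge4$ over $S$ with $o(K,L)=0$. Then $K$ carries a form in each of the following cases:
\begin{itemize}
\item[(i)] $\dim S=2$;
\item[(ii)] $\dim S=3$, $l=w_1(S)$, $l^2\ne0$, and $w_1(K)\neq0$ if $m=2$.
\end{itemize}
\end{lemma}

\begin{proof}
If $L$ is trivial, take a metric. Otherwise let $\pi:\tilde S\to S$ be the connected double cover defined by $l$. For a bundle $\zeta$ of rank $m$ over $\tilde S$, the direct image $\pi_*\zeta$ has fiber $\zeta_{s_1}\oplus\zeta_{s_2}$ over $s$, where $\pi^{-1}(s)=\{s_1,s_2\}$. Regarding $s_1=-s_2$ as the unit vectors of $L_s$, we obtain a form
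\[
(v_1,v_2)\longmapsto|v_1|^2s_1+|v_2|^2s_2 .
\]
By $(*)$ it suffices to find $\zeta$ such that $\pi_*\zeta$ has the same $w_1$ and $w_2$ as $K$.

We use the Gysin sequence
\[
H^j(\tilde S)\xrightarrow{\ \tr\ }H^j(S)\xrightarrow{\ l\ }H^{j+1}(S)
\]
and the formula $w_1(\pi_*\zeta)=\tr w_1(\zeta)+ml$, which is checked on loops. As $o(K,L)=0$, there is $u\in H^1(\tilde S)$ with $\tr u=w_1(K)+ml$. Let $\lambda_u$ be the line bundle with $w_1=u$, and put $\zeta_0=\lambda_u\oplus\vep^{m-1}$. If $w_1(\zeta)=u$, then
\begin{equation}\label{eq:tr}
w_1(\pi_*\zeta)=w_1(K),\qquad w_2(\pi_*\zeta)=w_2(\pi_*\zeta_0)+\tr w_2(\zeta).
\end{equation}
For the second formula, trivialize $\zeta-\zeta_0$ over the $1$-skeleton. This trivializes $\pi_*(\zeta-\zeta_0)$ over the $1$-skeleton of $S$, and the obstruction on a $2$-cell is the sum of the obstructions on its two lifts.

In case (i), $\tr$ is onto in degree $2$. Choose $y$ with $\tr y=w_2(K)+w_2(\pi_*\zeta_0)$, and choose $\zeta$ with $w_1=u$ and $w_2=y$. By \eqref{eq:tr} we are done.

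In case (ii), such a $y$ exists provided that
\begin{equation}\label{eq:top}
l\,\bigl(w_2(K)+w_2(\pi_*\zeta_0)\bigr)=0\quad\text{in }H^3(S)=\Z_2.
\end{equation}
We may replace $u$ by $u+\pi^*x$ for any $x\in H^1(S)$. This tensors the $2$-plane bundle $\pi_*\lambda_u$ by $\lambda_x$, and so changes $w_2(\pi_*\zeta_0)$ by $x(\tr u+l+x)$. Now $l\tr u=0$, and $lx^2=\Sq^1(x^2)=0$ because $l=w_1(S)$. Hence the left side of \eqref{eq:top} changes by $l^2x$. Since $l^2\ne0$, Poincar\'e duality lets us arrange \eqref{eq:top}, and we obtain $y$.

If $m\ge3$, then $\zeta$ exists by $(*)$. If $m=2$, we need $y$ to lift to a twisted Euler class in $H^2(\tilde S;\Z_u)$. Here $\tr u=w_1(K)\ne0$, so $u\ne0$. As $\tilde S$ is orientable, $H^3(\tilde S;\Z_u)\cong\Z_2$, and the Bockstein of $y$ is detected by $\Sq^1y+uy=uy$. Adding $\pi^*z$ to $y$ preserves $\tr y$ and changes $\langle uy,[\tilde S]\rangle$ by $\langle z\tr u,[S]\rangle$. So we can make $uy=0$, and then $\zeta$ exists.
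\end{proof}

\section{Fold maps of even dimensional manifolds into $3$-manifolds}\label{sec:even}

When $K$ has rank $2$, let $Q$ be the $2$-plane bundle of traceless $L$-valued quadratic forms on $K$. A nonzero traceless form is nondegenerate and indefinite, and an indefinite form has nonzero traceless part. Thus, over a surface $S$, the bundle $K$ carries an indefinite form if and only if the Euler class
\[
e(Q)\in H^2(S;\Z_{w_1(K)})
\]
vanishes. If $K$ is a sum of two line bundles, then $Q\cong(\vep\oplus\det K)\otimes L$. By the splitting principle we have in general
\begin{equation}\label{eq:Q}
w_1(Q)=w_1(K),\qquad w_2(Q)=l\,(w_1(K)+l)=o(K,L).
\end{equation}

\begin{theorem}\label{th:even}
Let $M$ be a closed connected manifold of even dimension $n\ge4$, non-orientable if $n=4$. Then every map of $M$ into a $3$-manifold is homotopic to a fold map.
\end{theorem}

\begin{proof}
Take a generic $A:TM\to E$. By Corollary~\ref{cor:form} it suffices to find a form on $K$, possibly after changing $A$. If $n\ge6$, Lemmas~\ref{lem:wu} and \ref{lem:forms}(i) give a form on each component of $S$.

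Let $n=4$, and assume $S\ne\emptyset$. Since $S$ has codimension two, Lemma~\ref{lem:tube} allows us to make $S$ connected. Attach one more tube, along an arc which closes up through $S$ to an orientation reversing loop of $M$. Then $a|_S\ne0$. Now
\[
w_1(K)+w_1(S)=w_1(\nu)+w_1(S)=a|_S\neq0,
\]
so $H^2(S;\Z_{w_1(K)})\cong\Z_2$ and $e(Q)$ is detected by $w_2(Q)$. This class vanishes by \eqref{eq:Q} and Lemma~\ref{lem:wu}.
\end{proof}

\begin{example}
The manifolds $\R P^4$ and $\sharp^{2k+1}\R P^4$ admit fold maps into $\R^3$, although by \cite[Theorem~5.1]{SSS} none of these maps is tame. Likewise $\R P^n$ admits a fold map into $\R^3$ for every even $n\ge4$.
\end{example}

On an oriented $4$-manifold the class $e(Q)$ is an integer on each component of $S$. We write $F\cdot F$ for the normal Euler number of a possibly non-orientable surface $F$. The first assertion below is a bundle version of the self-intersection formula of \cite{OSS}.

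\begin{lemma}\label{lem:p1}
Let $X$ be a closed oriented $4$-manifold, and let $A:V\to E$ be a generic homomorphism of bundles of ranks $p+1$ and $p$ over $X$. Then:
\begin{itemize}
\item[(i)] $\langle p_1(V-E),[X]\rangle=S\cdot S$;
\item[(ii)] $K$ carries an indefinite form over a component $S_i$ of $S$ if and only if $S_i\cdot S_i=0$;
\item[(iii)] if $K$ carries a form, then $p_1(V-E)=x^2$ for some $x\in H^2(X;\Z_{w_1(V-E)})$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Off $S$, the virtual bundle $V-E$ is the line bundle $\ker A$. The class $p_1$ lifts uniquely to $H^4(\BO,\BO_1;\Q)$, so $p_1(V-E)$ has a natural lift to $H^4(X,X\setminus S;\Q)$. The number in question is therefore a sum of contributions from tubular neighborhoods of the $S_i$. These contributions, like $S_i\cdot S_i$, are multiplicative under finite covers. So we may assume that $L$ is trivial and $K$ is oriented. As in the proof of Lemma~\ref{lem:tube}, near $S_i$ we have $V-E=K'-\vep$, and $A$ reduces to a section of the $2$-plane bundle $K'$ vanishing transversally on $S_i$. The relative class is then induced from $p_1\in H^4(\mathrm{BSO}_2,\mathrm{BSO}_1;\Q)$, which is the square of the Thom class. Its contribution is $S_i\cdot S_i$.

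(ii) Here $w_1(K)=w_1(S_i)$, so $e(Q)$ lies in an infinite cyclic group. On a finite cover where $L$ is trivial and $K$ is a complex line bundle, $K\cong\nu$ and $Q\cong K\otimes_\C K$. Hence $e(Q)=\pm2\,S_i\cdot S_i$.

(iii) Let $F$ be the union of the components on which the form is definite. Then $L|_F$ is trivial, so $w_1(\nu_F)=w_1(K)|_F=w_1(V-E)|_F$. The Thom class of $\nu_F$ thus defines $x\in H^2(X;\Z_{w_1(V-E)})$ with $\langle x^2,[X]\rangle=F\cdot F$. By (ii), $F\cdot F=S\cdot S$. Applying (i) to each component of $X$ gives the claim.
\end{proof}

For orientable $N$ the following theorem is due to Saeki \cite{Sae2} and Sadykov \cite{Sad}.

\begin{theorem}\label{th:four}
A map $g$ of a closed connected oriented $4$-manifold $M$ into a $3$-manifold $N$ is homotopic to a fold map if and only if $p_1(M)=x^2$ for some $x\in H^2(M;\Z_{g^*w_1(N)})$.
\end{theorem}

\begin{proof}
We have $p_1(E)=0$, since $N$ has dimension $3$. Necessity follows from Lemma~\ref{lem:p1}(iii).

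Given $x$, take a $2$-plane bundle with $w_1=d$ and twisted Euler class $x$, and let $F$ be the zero set of a generic section. Then $w_1(F)=d|_F$ and $F\cdot F=\langle p_1(M),[M]\rangle$. Both $TF\oplus\vep$ and $E|_F$ have total Stiefel--Whitney class $1+d+d^2$, so they are isomorphic by $(*)$. By Lemma~\ref{lem:prescribe} there is a generic $A$ with $S=F\sqcup S'$ and $L|_F$ trivial. By Lemma~\ref{lem:tube} we may assume that $S'$ is connected or empty. Lemma~\ref{lem:p1}(i) gives $S'\cdot S'=0$. So $K$ carries a definite form over $F$ and an indefinite one over $S'$, and Corollary~\ref{cor:form} applies.
\end{proof}

\section{Fold maps of odd dimensional manifolds into $3$-manifolds}\label{sec:odd}

\begin{theorem}\label{th:odd}
A map $g$ of a closed connected manifold $M$ of odd dimension $n\ge3$ into a $3$-manifold $N$ is homotopic to a fold map if and only if $w_{n-1}(TM-g^*TN)=0$.
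\end{theorem}

The proof rests on two known results about vector fields. The first is the following.

\begin{theorem}[Atiyah--Dupont \cite{AD}, Dupont \cite{Du}]\label{th:AD}
Let $P$ be a closed connected oriented manifold of dimension $r$.
\begin{itemize}
\item[(i)] If $r\equiv3\pmod4$, then $TP$ has a $3$-frame.
\item[(ii)] If $r=4k\ge8$, then $TP$ has a $3$-frame if and only if $w_{r-2}(P)=0$, $\chi(P)=0$, and the signature of $P$ is divisible by $8$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{lem:det}
If $M$ is a closed manifold of dimension $n\ge6$ with $n\equiv2$ or $3\pmod4$, then $TM\oplus\det TM$ has a $3$-frame.
\end{lemma}

\begin{proof}
We may assume $M$ connected. Let $P$ be the unit circle bundle of $\det TM\oplus\vep$. Then $TP$ is the pull-back of $TM\oplus\det TM$, so $P$ is orientable. As $P\to M$ has a section, it suffices to find a $3$-frame of $TP$. For $n\equiv2$ use Theorem~\ref{th:AD}(i).

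For $n\equiv3$, we have $\chi(P)=0$, and $P$ has signature zero because it bounds an orientable disk bundle. The class $w_{n-1}(P)$ is the pull-back of $w_{n-1}(M)+w_1(M)w_{n-2}(M)$. This vanishes by \eqref{eq:push} and Lemma~\ref{lem:wu}, applied to a generic $TM\to\vep^4$, for which $m=(n-3)/2$ is even. Now use Theorem~\ref{th:AD}(ii).
\end{proof}

The second is Koschorke's singularity method \cite[\S\S2--5 and \S9]{Ko}. Let $\xi$ be a bundle of rank $n+2$ over a closed connected $n$-manifold $M$, with $n\ge5$. On $M\times\R P^3$ put
\[
\phi=\lambda\otimes\xi-TM-4\lambda .
\]
Four generic sections of $\xi$ define a section of $\lambda\otimes\xi$. Its zero set is a closed curve $Z$ with a stable trivialization of $TZ+\phi$, and so represents a normal bordism class $\omega(\xi)\in\Omega_1(M\times\R P^3;\phi)$. The image of $[Z]$ in $H_1(M)$ is dual to $w_{n-1}(\xi)$. We need three facts, the first two of which use the metastable condition $n<2(n-2)$.
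\begin{itemize}
\item[(K1)] The bundle $\xi$ has a $4$-frame if and only if $\omega(\xi)=0$.
\item[(K2)] If $\xi$ has a $4$-frame outside a disk, with index $\theta$, then $\omega(\xi)$ is the image of $\theta$ under
\[
\pi_{n-1}(\St_4(\R^{n+2}))\cong\Omega_1(\R P^3;\phi)\to\Omega_1(M\times\R P^3;\phi).
\]
\item[(K3)] For a virtual bundle $\phi$ over a connected complex $X$ there is a natural exact sequence
\[
\Z_2\xrightarrow{\ \iota\ }\Omega_1(X;\phi)\longrightarrow H_1(X;\Z_{w_1(\phi)})\longrightarrow0 .
\]
Moreover, $\iota=0$ if and only if some closed surface $\Sigma$ maps to $X$ in such a way that $w_1(\Sigma)=w_1(\phi)$ and $\langle w_2(\phi),[\Sigma]\rangle\ne0$.
\end{itemize}

We apply this to $\xi=TM\oplus\delta\oplus\vep$, where $\delta$ is a line bundle. Write $a=w_1(M)$, $d=w_1(\delta)$, $b=a+d=w_1(\xi)$ and $t=w_1(\lambda)$. The virtual bundle $\lambda\otimes\xi-\xi$ has $w_1=nt$ and $w_2=bt+\binom{n+2}2t^2$. Stably, $\phi=(\lambda\otimes\xi-\xi)+\delta-4\lambda$, whence
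\begin{equation}\label{eq:phi}
w_1(\phi)=nt+d,\qquad w_2(\phi)=(b+nd)\,t+\binom{n+2}{2}t^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:odd}]
Necessity follows from Theorem~\ref{th:Ando}(ii), since the kernel of an epimorphism $TM\oplus\vep\to E$ has rank $n-2$.

For the converse, let $\delta=\det E$. By $(*)$ the bundle $TN\oplus\det TN$ is trivial, so $E\oplus\delta\cong\vep^4$. Thus $\xi=TM\oplus\delta\oplus\vep$ has $w_{n-1}(\xi)=0$. It suffices to find a $4$-frame of $\xi$. For then $\xi\cong\eta\oplus E\oplus\delta$ for some $\eta$, and cancellation in the stable range gives $TM\oplus\vep\cong\eta\oplus E$, so that Theorem~\ref{th:Ando}(ii) applies. For $n=3$ the frame exists by $(*)$. Let $n\ge5$.

By \eqref{eq:phi}, $w_1(\phi)=t+d$. We have $H_0(\R P^3;\Z_t)=\Z_2$ and $H_1(\R P^3;\Z_t)=0$, so the projection induces an isomorphism
\[
H_1(M\times\R P^3;\Z_{t+d})\cong H_1(M;\Z_2).
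\]
Since $w_{n-1}(\xi)=0$, it follows that $\omega(\xi)$ lies in the image of $\iota$. We must show that it is zero.

If $n\equiv1\pmod4$, then $w_2(\phi)=at+t^2$. The surface $\mathrm{pt}\times\R P^2$ shows that $\iota=0$.

If $n\equiv3\pmod4$, then $w_2(\phi)=at$. On a surface $\Sigma$ with $w_1(\Sigma)=t+d$ we have
\begin{equation}\label{eq:ab}
w_2(\phi)=a\,(w_1(\Sigma)+d)=a^2+ad=ab .
\end{equation}
Suppose that $ab\ne0$. Choose a map of a closed surface $\Sigma$ into $M$ on which $ab$ evaluates nontrivially, and map $\Sigma$ into $\R P^3$ by the class $w_1(\Sigma)+d$. Again $\iota=0$.

It remains to treat $n\equiv3\pmod 4$ and $ab=0$. By Lemma~\ref{lem:dihedral} in the Appendix, there is a compact connected $W$ with $\partial W=M\sqcup M_1\sqcup M_2$ and an extension of $b$ to $W$, such that $w_1(W)b=0$, $M_1$ is orientable, and $b|_{M_2}=0$. Extend $\delta$ to $W$ by $w_1(\delta)=w_1(W)+b$, and extend $\xi$ as $TW\oplus\delta$. This bundle has a $4$-frame over $M_1$ by Theorem~\ref{th:AD}(i). It has one over $M_2$ by Lemma~\ref{lem:det}, because $\delta|_{M_2}=\det TM_2$.

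Extend these frames, together with four generic sections over $M$, to four generic sections over $W$. The resulting zero set shows that $\omega(\xi)$ maps to zero in $\Omega_1(W\times\R P^3;\phi)$, where now $\phi=\lambda\otimes\xi-TW-4\lambda$. Formulas \eqref{eq:phi} and \eqref{eq:ab} hold on $W$ as well, with $a=w_1(W)$, and $ab=0$ there. By (K3), $\iota$ is injective for $W\times\R P^3$. By naturality $\omega(\xi)=0$, and (K1) completes the proof.
\end{proof}

\section{Fold maps into $\R^4$}\label{sec:R4}

\begin{theorem}\label{th:R4odd}
Every closed manifold of odd dimension $n\ge7$ admits a fold map into $\R^4$.
\end{theorem}

\begin{proof}
We may assume that $M$ is connected. Write $n=2m+3$ with $m\ge2$. If $m$ is even and $M$ is orientable, the result follows from Theorems~\ref{th:AD}(i) and \ref{th:Ando}(ii). In the other cases we construct a closed $3$-manifold $F\subset M$ such that $l=w_1(F)$ and $a=w_1(M)|_F$ satisfy
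\begin{equation}\label{eq:F}
l^2\ne0,\qquad a+l\ne0,\qquad l\,(a+(m+1)l)=0 .
\end{equation}

If $m$ is odd, embed $F=\R P^2\times S^1$ in a ball.

If $m$ is even and $M$ is non-orientable, let $B$ be the Klein bottle. Choose a basis $e_1,e_2$ of $H^1(B)$ with $e_1^2=e_2^2\ne0$ and $e_1e_2=0$. Then $w_1(B)=e_1+e_2$ is induced by the fibration $B\to S^1$. Let $F$ be the unit circle bundle of $\lambda_{e_2}\oplus\vep$. It has a section, so $H^*(B)$ injects into $H^*(F)$, and $l=w_1(B)+e_2=e_1$. Compose $F\to B\to S^1$ with an orientation reversing loop in $M$, and deform the result to an embedding, which is possible as $n\ge7$. Then $a=e_1+e_2$, and \eqref{eq:F} holds.

Embed $L_0=\det TF$ in $E|_F=\vep^4$. The virtual bundle $TF+L_0-\vep^4$ has $w_1=w_2=0$. So does $\nu_F\otimes L_0-\nu_F$, by \eqref{eq:o} and \eqref{eq:F}, since $w_1(\nu_F)=a+l$. By $(*)$,
\[
TM|_F=TF\oplus\nu_F\cong(\nu_F\otimes L_0)\oplus L_0^\perp .
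\]
Lemma~\ref{lem:prescribe} gives a generic $A:TM\to\vep^4$ with $F\subset S$, and by Lemma~\ref{lem:tube} we can make $S$ connected. The new $S$ contains $F$ with finitely many balls removed. Removing balls from a $3$-manifold does not kill classes of degree at most $2$. Hence $w_1(S)^2\ne0$ and $w_1(K)=a+w_1(S)\ne0$. By Lemmas~\ref{lem:wu} and \ref{lem:forms}(ii), $K$ carries a form, and Corollary~\ref{cor:form} applies.
\end{proof}

For even $n$, a fold map into $\R^4$ exists if and only if $TM\oplus\vep$ has a $4$-frame. In \cite[\S4]{SSS} this is decided for $n=4k+2\ge10$ and for orientable manifolds with $n=4k\ge12$. The same criteria hold in the two lowest dimensions.

\begin{theorem}\label{th:68}
\textup{(i)} A closed connected $6$-manifold $M$, orientable or not, admits a fold map into $\R^4$ if and only if $w_4(M)=0$.

\textup{(ii)} A closed connected oriented $8$-manifold $M$ admits a fold map into $\R^4$ if and only if $w_6(M)=0$ and its signature is divisible by $8$.
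\end{theorem}

\begin{proof}
(i) The primary obstruction to a $4$-frame of $TM\oplus\vep$ is $w_4(M)$. Suppose it vanishes. Recall that $\pi_4(\SO_7)=\pi_5(\SO_7)=0$ and that $\pi_3(\SO_3)\to\pi_3(\SO_7)$ is injective. For $\St_4(\R^7)=\SO_7/\SO_3$ this gives $\pi_4=0$ and $\pi_5\cong\pi_4(\SO_3)$. So there is a $4$-frame outside a disk, with an index $\theta\in\pi_5(\St_4(\R^7))$.

Regard it as a frame of $\xi=TM\oplus\det TM\oplus\vep$, and consider the maps
\[
\pi_5(\St_4(\R^7))\longrightarrow\pi_5(\St_4(\R^8))\cong\Omega_1(\R P^3;\phi)\longrightarrow\Omega_1(M\times\R P^3;\phi).
\]
By (K2) they take $\theta$ to $\omega(\xi)$, which is zero by Lemma~\ref{lem:det}. The first map is injective, because $\pi_4(\SO_3)\to\pi_4(\SO_4)$ is. For the last map, \eqref{eq:phi} gives $w_1(\phi)=a$ and $w_2(\phi)=0$. So $\iota$ is injective for both $\R P^3$ and $M\times\R P^3$. Also $H_1(\R P^3;\Z)\to H_1(M\times\R P^3;\Z_a)$ is injective, as one sees by reducing modulo $2$. By (K3) the last map is injective. Hence $\theta=0$.

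(ii) Let $M'=M\,\sharp\,(S^i\times S^{8-i})$ with $i=1$ or $2$. Each of $M$ and $M'$ is obtained from the other by a surgery whose trace has a single handle, of index at most $3$. Since $\St_4(\R^9)$ is $4$-connected, a $4$-frame extends over such a handle. Thus $TM\oplus\vep$ has a $4$-frame if and only if $TM'\oplus\vep$ has one.

Passing to $M'$ changes $\chi$ by $-2$ or $+2$, and affects neither the signature nor the vanishing of $w_6$. Each of the two conditions in the statement implies that $\chi(M)$ is even, so we may assume $\chi(M)=0$. In that case $TM\oplus\vep$ has a $4$-frame if and only if $TM$ has a $3$-frame, by a theorem of Eagle and Koschorke (see \cite[Theorem~4.1]{SSS}). Now apply Theorem~\ref{th:AD}(ii).
\end{proof}

\begin{example}
The manifolds $\C P^k\,\sharp\,\overline{\C P^k}$ with $k=3,4$ admit fold maps into $\R^4$, since $w_4(\C P^3)=0$, $w_6(\C P^4)=0$, and the signature for $k=4$ is zero. These two cases are left undecided in \cite{Iw}.
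\end{example}

\section{Dimensions in which fold maps always exist}\label{sec:pairs}

\begin{theorem}\label{th:pairs}
Let $n\ge p\ge1$. Every closed $n$-manifold admits a fold map into $\R^p$ if and only if one of the following holds: $p=1$; $p=2$ and $n$ is odd; $p=3$ and $n\ge6$ is even; $p=4$ and $n\ge7$ is odd.
\end{theorem}

\begin{proof}
In the listed cases, existence follows from Morse theory, the Thom--Levine theorem, and Theorems~\ref{th:even} and \ref{th:R4odd}. We give a counterexample for every other pair. Let $T^j$ denote the $j$-torus.

If $p\ge2$ and $n-p$ is even, a fold map forces $w_{n-p+2}=0$ by Theorem~\ref{th:Ando}(ii). This fails for $\R P^{n-p+2}\times T^{p-2}$.

For $(n,p)=(4,3)$ take $\C P^2$, and use Theorem~\ref{th:four}.

For $(n,p)=(5,4)$, suppose that $f:\C P^2\times S^1\to\R^4$ is a fold map. Choose a slice $X=\C P^2\times\mathrm{pt}$ transverse to the singular set. Then $df$ restricts over $X$ to a generic homomorphism $TX\oplus\vep\to\vep^4$ whose kernel bundle carries a form. By Lemma~\ref{lem:p1}(iii), the integer $\langle p_1(\C P^2),[\C P^2]\rangle=3$ is a square, which is absurd.

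Finally, let $p\ge5$ and $n-p+1=2m$. If $M$ has a fold map into $\R^p$, then $o(K,L)=0$, so \eqref{eq:push} gives
\[
w_1w_{2m+1}+(m+1)w_{2m+2}=0 .
\]
(Relations of this kind are studied systematically in \cite{KT,FM}.) Note that $w_{4j-2}((\C P^2)^j)\ne0$ for $j\ge1$. If $m$ is even, write $2m+4=4j$; the relation fails for $(\C P^2)^j\times T^{p-5}$. If $m$ is odd, write $2m+2=4j$ and take $\R P^2\times(\C P^2)^j\times T^{p-5}$. There the left side equals $w_1(\R P^2)^2\,w_{4j-2}((\C P^2)^j)\ne0$.
\end{proof}

\section{Appendix}

Here we prove the bordism statement used in \S\ref{sec:odd}.

\begin{lemma}\label{lem:dihedral}
Let $M$ be a closed connected manifold, and let $b\in H^1(M)$ satisfy $w_1(M)b=0$. Then there are a compact connected manifold $W$ with $\partial W=M\sqcup M_1\sqcup M_2$ and an extension of $b$ to $W$, such that $w_1(W)b=0$, $M_1$ is orientable, and $b|_{M_2}=0$.
\end{lemma}

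\begin{proof}
The dihedral group $D$ of order $8$ is the central extension of $\Z_2\times\Z_2$ with class $\alpha\beta$, where $\alpha,\beta$ are the coordinate characters. Its cohomology is
\[
H^*(BD)=\Z_2[\alpha,\beta,w]/(\alpha\beta),\qquad\deg w=2,\qquad \Sq^1w=(\alpha+\beta)w,
\]
and is detected on the two Klein four subgroups $D_\alpha=\ker\alpha$ and $D_\beta=\ker\beta$ (see \cite{AM}). Put $Y=BD_\alpha\sqcup BD_\beta$. Then $H_*(Y;\Z_2)\to H_*(BD;\Z_2)$ is onto.

We claim that $H_*(Y;\Z_\alpha)\to H_*(BD;\Z_\alpha)$ is also onto. The twisted Bockstein reduces modulo $2$ to $\partial=\Sq^1+\alpha$. For $i\ge1$ and $j\ge0$ we have
\begin{gather*}
\partial(w^j)=\bigl((j+1)\alpha+j\beta\bigr)w^j,\\
\partial(\alpha^iw^j)=(i+j+1)\alpha^{i+1}w^j,\qquad
\partial(\beta^iw^j)=(i+j)\beta^{i+1}w^j .
\end{gather*}
Thus $\ker\partial=\operatorname{im}\partial$. The groups $H_k(BD;\Z_\alpha)$ are finite $2$-groups, so they are all annihilated by $2$. Every element is therefore the Bockstein of a class with $\Z_2$ coefficients, and the claim follows by naturality.

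For a space $X$ over $BD$, let $\Omega_*^\alpha(X)$ be the bordism group of closed manifolds $P$ with a map to $X$ and an isomorphism of $\det TP$ with the pull-back of the line bundle $\lambda_\alpha$. This is the $\mathrm{MSO}$-homology of the Thom spectrum of $\lambda_\alpha-\vep$. Localized at $2$, the spectrum $\mathrm{MSO}$ is a wedge of Eilenberg--Mac\,Lane spectra of the groups $\Z_{(2)}$ and $\Z_2$ \cite{Wa}. The two surjectivity statements above show that $\Omega^\alpha_*(Y)\to\Omega^\alpha_*(BD)$ is onto after localization at $2$. It is then onto, because the target is a finite $2$-group in each degree.

Since $w_1(M)b=0$, the pair $(w_1(M),b)$ is induced from $(\alpha,\beta)$ by a map $M\to BD$. So $M$ is bordant, in $\Omega_*^\alpha(BD)$, to the union of a manifold over $BD_\alpha$ and a manifold over $BD_\beta$. Let $W$ be the component of the bordism containing $M$, and let $b$ be the pull-back of $\beta$. As $w_1(W)$ is the pull-back of $\alpha$, all the required properties hold.
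\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} A.~Adem and R.~J.~Milgram, \emph{Cohomology of finite groups}, Grundlehren Math. Wiss. 309, Springer, 1994.

\bibitem{An} Y.~Ando, \emph{Existence theorems of fold-maps}, Japan. J. Math. \textbf{30} (2004), 29--73; arXiv:math/0309141.

\bibitem{AD} M.~F.~Atiyah and J.~L.~Dupont, \emph{Vector fields with finite singularities}, Acta Math. \textbf{128} (1972), 1--40.

\bibitem{Du} J.~L.~Dupont, \emph{$K$-theory obstructions to the existence of vector fields}, Acta Math. \textbf{133} (1974), 67--80.

\bibitem{El1} Y.~Eliashberg, \emph{On singularities of folding type}, Math. USSR Izv. \textbf{4} (1970), 1119--1134.

\bibitem{El2} Y.~Eliashberg, \emph{Surgery of singularities of smooth mappings}, Math. USSR Izv. \textbf{6} (1972), 1302--1326.

\bibitem{FM} L.~M.~Feh\'er and \'A.~K.~Matszangosz, \emph{Obstructions for Morin and fold maps: Stiefel--Whitney classes and Euler characteristics of singularity loci}, arXiv:2502.07379.

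\bibitem{Iw} K.~Iwakura, \emph{Gluing $\partial$-Morin maps on manifolds with boundary and its applications}, arXiv:2609.14403.

\bibitem{KT} B.~Kalm\'ar and T.~Terpai, \emph{Relations among characteristic classes and existence of singular maps}, arXiv:1005.1297.

\bibitem{Ko} U.~Koschorke, \emph{Vector fields and other vector bundle morphisms --- a singularity approach}, Lecture Notes in Math. 847, Springer, 1981.

\bibitem{Le} H.~Levine, \emph{Elimination of cusps}, Topology \textbf{3}, suppl.~2 (1965), 263--296.

\bibitem{OSS} T.~Ohmoto, O.~Saeki and K.~Sakuma, \emph{Self-intersection class for singularities and its application to fold maps}, Trans. Amer. Math. Soc. \textbf{355} (2003), 3825--3838.

\bibitem{Sad} R.~Sadykov, \emph{Elimination of singularities of smooth mappings of $4$-manifolds into $3$-manifolds}, Topology Appl. \textbf{144} (2004), 173--199.

\bibitem{SSS} R.~Sadykov, O.~Saeki and K.~Sakuma, \emph{Obstructions to the existence of fold maps}, J. London Math. Soc. (2) \textbf{81} (2010), 338--354; arXiv:1003.2754.

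\bibitem{Sae1} O.~Saeki, \emph{Notes on the topology of folds}, J. Math. Soc. Japan \textbf{44} (1992), 551--566.

\bibitem{Sae2} O.~Saeki, \emph{Fold maps on $4$-manifolds}, Comment. Math. Helv. \textbf{78} (2003), 627--647.

\bibitem{Th} R.~Thom, \emph{Les singularit\'es des applications diff\'erentiables}, Ann. Inst. Fourier \textbf{6} (1955--56), 43--87.

\bibitem{Wa} C.~T.~C.~Wall, \emph{Determination of the cobordism ring}, Ann. of Math. \textbf{72} (1960), 292--311.

\end{thebibliography}

\end{document}
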